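\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\Pairs}{\operatorname{Pairs}}
\newcommand{\Ji}{\operatorname{Ji}}
\newcommand{\Mi}{\operatorname{Mi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the FTFSDL]{A short proof of the Fundamental Theorem of Finite Semidistributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Fundamental Theorem of Finite Semidistributive Lattices (FTFSDL) of Reading, Speyer and Thomas, including its uniqueness statement and explicit isomorphism.
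The proof views a factorization system as a family of pairs in a complete lattice that witnesses every non-relation $a\not\le b$.
In a finite lattice the minimal non-relations form such a family, and semidistributivity says exactly that a minimal non-relation is determined by either of its entries.
The same argument proves the version of the theorem for infinite lattices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

A lattice is \newword{meet semidistributive} if $x\meet y=x\meet z$ implies $x\meet(y\join z)=x\meet y$.
It is \newword{join semidistributive} if its dual is meet semidistributive, and \newword{semidistributive} if it has both properties.
Distributive lattices are examples, and Birkhoff \cite{Rings} identified the finite ones with the lattices of downsets of finite posets.
Reading, Speyer and Thomas \cite{RST} extended his theorem to finite semidistributive lattices, replacing the partial order by a relation modelled on the existence of a nonzero map between modules.
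The purpose of this paper is to give a simpler proof of their result.
We begin with the definitions needed to state it.

Fix a reflexive relation $\to$ on a set $S$.
For $X,Y\subseteq S$, put
\[
X^\perp=\{t\in S: s\not\to t\text{ for all }s\in X\},\qquad
{}^\perp Y=\{s\in S: s\not\to t\text{ for all }t\in Y\}.
\]
The \newword{maximal orthogonal pairs} are the pairs $(X,Y)$ satisfying $X^\perp=Y$ and ${}^\perp Y=X$.
They form a poset $\Pairs(\to)$, in which $(X,Y)\le(X',Y')$ means $X\subseteq X'$, or equivalently $Y\supseteq Y'$.
Together with two further relations $\onto$ and $\into$, these data form a \newword{factorization system} $(S,\to,\onto,\into)$ if, for all $s,t\in S$,
\begin{gather}
s\onto t\iff\{s\}^\perp\subseteq\{t\}^\perp,\qquad
s\into t\iff{}^\perp\{t\}\subseteq{}^\perp\{s\},\label{fact}\\
s\to t\iff s\onto u\into t\text{ for some }u\in S.\label{mult}
\end{gather}
(In the notation of \cite{RST}, these conditions read $\operatorname{Fact}(\to)=(\onto,\into)$ and $\operatorname{Mult}(\onto,\into)={\to}$.)
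The system is \newword{two-acyclic} if $\onto$ and $\into$ are antisymmetric (the \newword{order condition}) and $s\onto t\into s$ forces $s=t$ (the \newword{brick condition}).

Now let $L$ be a complete lattice, for instance a finite one.
Write $\Ji L$ for the set of \newword{completely join-irreducible} elements, namely those $j$ for which $\{a:a<j\}$ has a largest element $j_*$.
Equivalently, $j=\bigvee X$ implies $j\in X$.
The set $\Mi L$ and the elements $m^*$ for $m\in\Mi L$ are defined dually.
When $L$ is finite, $\Ji L$ and $\Mi L$ consist of the usual join- and meet-irreducible elements.
For $j\in\Ji L$ and $m\in\Mi L$, set
\[
\kappa(j)=\max\{y:j\meet y=j_*\},\qquad \kappa^d(m)=\min\{x:m\join x=m^*\},
\]
provided that these largest and smallest elements exist.
If $\kappa$ is defined on all of $\Ji L$, we obtain three relations on $\Ji L$:
\[
i\to_L j\iff i\not\le\kappa(j),\qquad
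i\onto_L j\iff i\ge j,\qquad
i\into_L j\iff\kappa(i)\ge\kappa(j).
\]

The following is \cite[Theorem~1.2]{RST}.
Assertion (a) is classical, and we include it because our proof yields it as well.

\begin{theorem}[FTFSDL]\label{main}
For a finite poset $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is a semidistributive lattice.
\item[(ii)] $L\cong\Pairs(\to)$ for some finite two-acyclic factorization system $(S,\to,\onto,\into)$.
\end{enumerate}
When these conditions hold, so do the following assertions.
\begin{enumerate}
\item[(a)] $\kappa$ and $\kappa^d$ are mutually inverse bijections between $\Ji L$ and $\Mi L$.
\item[(b)] Every two-acyclic factorization system with $\Pairs(\to)\cong L$ is isomorphic to $(\Ji L,\to_L,\onto_L,\into_L)$.
\item[(c)] An isomorphism $L\to\Pairs(\to_L)$ is given by
\[
x\mapsto\bigl(\{j\in\Ji L:j\le x\},\ \kappa^d(\{m\in\Mi L:m\ge x\})\bigr),
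\]
and its inverse sends $(X,Y)$ to $\bigvee X=\bigwedge\kappa(Y)$.
\end{enumerate}
\end{theorem}

The theorem has an infinite version \cite[Theorem~1.4]{RST}.
A complete lattice $L$ is a \newword{$\kappa$-lattice} if it satisfies (a) and each of its elements is both a join of elements of $\Ji L$ and a meet of elements of $\Mi L$.
A $\kappa$-lattice is \newword{well separated} if for all $a\not\le b$ some $j\in\Ji L$ satisfies $j\le a$ and $b\le\kappa(j)$.

\begin{theorem}\label{infinite}
The posets isomorphic to $\Pairs(\to)$ for some two-acyclic factorization system, finite or not, are exactly the well separated $\kappa$-lattices.
Assertions \textup{(a)--(c)} hold for all of them.
\end{theorem}

We know of two earlier routes to Theorem~\ref{main}.
The proof in \cite[Section~2]{RST} passes through more than twenty intermediate statements.
In one direction it constructs $\kappa$, shows that it is a bijection, and then checks the axioms of a two-acyclic factorization system.
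In the other, it computes the irreducible elements of $\Pairs(\to)$, their covers and $\kappa$ by chasing arrows.
The second route combines a duality for finite lattices due to Craig, Gouveia and Haviar \cite{CGH} with the description of semidistributive duals by Craig, Haviar and S\~ao Jo\~ao \cite{CHS}.
It passes through an intermediate class of two-sorted frames and relies on a prior characterization of finite semidistributive lattices.

Our proof needs neither a duality theorem nor a prior characterization of semidistributivity.
We show that \eqref{fact} and \eqref{mult} amount to a single self-dual axiom on a family of pairs of lattice elements, one that mentions neither irreducible elements nor $\kappa$.
For a finite lattice we take the minimal pairs $(a,b)$ with $a\not\le b$.
The axiom and the brick condition then hold by definition, and only the order condition remains to be checked.
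The existence and bijectivity of $\kappa$ and the uniqueness of the system all come from one short argument, Proposition~\ref{kappa}.

Section~\ref{main sec} proves Theorem~\ref{main}, and Section~\ref{inf sec} proves Theorem~\ref{infinite}.
Several ingredients are known, notably the minimal pairs themselves, and Section~\ref{related sec} records their sources.

\section{The fundamental theorem}\label{main sec}

Let $L$ be a complete lattice and let $(j_s,m_s)_{s\in S}$ be a family of pairs of elements of $L$.
An index $s$ \newword{separates} a pair $(a,b)$ if $j_s\le a$ and $b\le m_s$.
We call the family \newword{separating} if, for all $a,b\in L$,
\begin{equation}\tag{S}\label{sep}
a\not\le b\iff\text{some $s\in S$ separates $(a,b)$.}
\end{equation}
In particular $j_s\not\le m_s$ for every $s$.
A separating family is \newword{two-acyclic} if
\begin{enumerate}
\item[(O)] the maps $s\mapsto j_s$ and $s\mapsto m_s$ are injective, and
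\item[(B)] $j_t\le j_s$ and $m_s\le m_t$ together imply $s=t$.
\end{enumerate}

We divide the proof into two auxiliary theorems.

\begin{theorem}\label{families}
A poset $L$ is isomorphic to $\Pairs(\to)$ for some two-acyclic factorization system if and only if it is a complete lattice with a two-acyclic separating family.
In that case \textup{(a)--(c)} hold.
\end{theorem}

\begin{theorem}\label{finite}
A finite lattice is semidistributive if and only if it has a two-acyclic separating family.
\end{theorem}

Together they give Theorem~\ref{main}, since by (b) the system is finite whenever $L$ is.
Theorem~\ref{families} is proved in Sections~\ref{to sec}--\ref{kappa sec} and Theorem~\ref{finite} in Section~\ref{finite sec}.

\subsection{Conventions}\label{conv sec}
Lattices are nonempty.
Reversing the order of $L$ and exchanging $j_s$ with $m_s$ preserves (S), (O) and (B); the word ``dually'' refers to this symmetry.

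The only outside facts we use are the basic properties of a polarity \cite[Chapter~V]{Birkhoff}, valid for any relation $\to$.
For all $X,Y\subseteq S$, both $({}^\perp(X^\perp),X^\perp)$ and $({}^\perp Y,({}^\perp Y)^\perp)$ are maximal orthogonal pairs, and $\Pairs(\to)$ is a complete lattice.

\subsection{From separating families to factorization systems}\label{to sec}
Given a separating family in $L$, define relations on $S$ by
\begin{equation}\label{rels}
s\to t\iff j_s\not\le m_t,\qquad
s\onto t\iff j_s\ge j_t,\qquad
s\into t\iff m_s\ge m_t.
\end{equation}
For these relations, the order condition is (O) and the brick condition is (B).
Put $J(a)=\{s:j_s\le a\}$ and $M(a)=\{s:a\le m_s\}$.
Then
\begin{equation}\label{gen}
a=\bigvee_{s\in J(a)}j_s=\bigwedge_{s\in M(a)}m_s\qquad\text{for all }a\in L.
\end{equation}
Indeed, let $b\le a$ denote the join.
An index $s$ separating $(a,b)$ would lie in $J(a)$ and so satisfy $j_s\le b\le m_s$, which is impossible.
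Hence $a=b$, and the statement about the meet follows dually.

\begin{prop}\label{to}
The relations \eqref{rels} form a factorization system.
The map $a\mapsto(J(a),M(a))$ is an isomorphism $L\to\Pairs(\to)$, with inverse $(X,Y)\mapsto\bigvee_{s\in X}j_s=\bigwedge_{s\in Y}m_s$.
\end{prop}

\begin{proof}
The definition of $\to$ gives
\[
X^\perp=M\Bigl(\bigvee_{s\in X}j_s\Bigr)\qquad\text{and}\qquad{}^\perp Y=J\Bigl(\bigwedge_{s\in Y}m_s\Bigr).
\]
By \eqref{gen}, therefore, $J(a)^\perp=M(a)$ and ${}^\perp M(a)=J(a)$.
Conversely, a maximal orthogonal pair $(X,Y)$ has $Y=X^\perp=M(a)$ for some $a$, and then $X={}^\perp Y=J(a)$.
So the map takes $L$ onto $\Pairs(\to)$.
By \eqref{gen} again,
\[
a\le b\iff J(a)\subseteq J(b)\iff M(a)\supseteq M(b),
\]
and the map is an isomorphism with the stated inverse.

The relation $\to$ is reflexive because $j_s\not\le m_s$.
Since $\{s\}^\perp=M(j_s)$ and ${}^\perp\{s\}=J(m_s)$, the last display gives \eqref{fact}.
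Finally, \eqref{mult} is \eqref{sep} for the pair $(j_s,m_t)$.
\end{proof}

\subsection{From factorization systems to separating families}\label{from sec}
The construction just given produces all factorization systems.

\begin{prop}\label{from}
Every factorization system $(S,\to,\onto,\into)$ is obtained by \eqref{rels} from a separating family in $\Pairs(\to)$.
\end{prop}

\begin{proof}
Take $j_s=({}^\perp(\{s\}^\perp),\{s\}^\perp)$ and $m_s=({}^\perp\{s\},({}^\perp\{s\})^\perp)$.
For $(X,Y)\in\Pairs(\to)$ we have
\begin{align*}
j_s\le(X,Y)&\iff Y\subseteq\{s\}^\perp\iff s\in X,\\
(X,Y)\le m_s&\iff X\subseteq{}^\perp\{s\}\iff s\in Y.
\end{align*}
In particular $j_s\le m_t$ if and only if $s\not\to t$.
Also, by \eqref{fact}, $s\onto t$ if and only if $j_s\ge j_t$, and $s\into t$ if and only if $m_s\ge m_t$.
This is \eqref{rels}.

It remains to prove \eqref{sep} for $a=(X,Y)$ and $b=(X',Y')$.
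If $u$ separates $(a,b)$, then $a\not\le b$, because $u\to u$ means $j_u\not\le m_u$.
If $a\not\le b$, choose $s\in X\setminus X'$.
As $X'={}^\perp Y'$, there is $t\in Y'$ with $s\to t$, and \eqref{mult} gives $s\onto u\into t$.
Then $j_u\le j_s\le a$ and $b\le m_t\le m_u$, so $u$ separates $(a,b)$.
\end{proof}

\subsection{Irreducible elements and the map $\kappa$}\label{kappa sec}
We next show that, up to reindexing, a lattice has at most one two-acyclic separating family.

\begin{prop}\label{kappa}
For a two-acyclic separating family in $L$, the maps $s\mapsto j_s$ and $s\mapsto m_s$ are bijections from $S$ onto $\Ji L$ and $\Mi L$.
Moreover, $\kappa(j_s)=m_s$ and $\kappa^d(m_s)=j_s$.
\end{prop}

\begin{proof}
Every $a<j_s$ satisfies $a\le m_s$, since an index $t$ separating $(a,m_s)$ would have $j_t<j_s$ and $m_s\le m_t$, against (B).
Thus $j_s\meet m_s$ is the largest element strictly below $j_s$.
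In other words, $j_s\in\Ji L$ and $(j_s)_*=j_s\meet m_s$.
By \eqref{gen}, every element of $\Ji L$ is some $j_s$, and by (O) the index $s$ is unique.

Suppose $j_s\meet y=(j_s)_*$.
Then $j_s\not\le y$, so some $t$ separates $(j_s,y)$.
If $j_t<j_s$, then $j_t\le(j_s)_*\le y\le m_t$, which is impossible.
So $j_t=j_s$, whence $t=s$ by (O), and $y\le m_s$.
This proves $\kappa(j_s)=m_s$.
The remaining claims follow dually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
The equivalence follows from Propositions~\ref{to} and~\ref{from}.
Consider any two-acyclic factorization system with $\Pairs(\to)\cong L$.
By Proposition~\ref{from}, it is obtained by \eqref{rels} from a two-acyclic separating family in $L$.
Proposition~\ref{kappa} gives (a), and shows that after reindexing along $s\mapsto j_s$ the family is $(j,\kappa(j))_{j\in\Ji L}$.
The relations \eqref{rels} are then $\to_L$, $\onto_L$ and $\into_L$, which is (b), and the isomorphism of Proposition~\ref{to} is the one in (c).
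\end{proof}

\subsection{Finite semidistributive lattices}\label{finite sec}
Semidistributivity enters only now.

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $L$ be a finite semidistributive lattice.
Order the pairs $(a,b)$ with $a\not\le b$ by declaring $(a',b')\preceq(a,b)$ when $a'\le a$ and $b\le b'$, and take the family of all minimal pairs.
It satisfies (S) by finiteness and (B) by minimality.
For (O), suppose that $(a,b)$ and $(a,c)$ are both minimal.
Since $a\meet b<a$, minimality of $(a,c)$ forces $a\meet b\le c$.
Symmetrically $a\meet c\le b$, so $a\meet b=a\meet c$.
Meet semidistributivity gives $a\meet(b\join c)=a\meet b<a$, so $a\not\le b\join c$.
By minimality, $b=b\join c=c$.
Dually, a minimal pair is determined by its second entry.

Conversely, let $L$ be a finite lattice with a two-acyclic separating family.
Suppose that $x\meet y=x\meet z=w$ but $x\meet(y\join z)>w$.
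Choose $a$ minimal subject to $a\le x\meet(y\join z)$ and $a\not\le w$.
Since $a\le x$, we have $a\not\le y$ and $a\not\le z$.
Let $s$ separate $(a,y)$ and let $t$ separate $(a,z)$.
Then $j_s\le a$, and $j_s\not\le w$ because $w\le y\le m_s$.
So $j_s=a$ by minimality, and likewise $j_t=a$.
Now (O) gives $s=t$, and therefore $j_s=a\le y\join z\le m_s$, a contradiction.
Thus $L$ is meet semidistributive, and dually it is join semidistributive.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{eg}
In the pentagon, with $0<a<c<1$ and $0<b<1$, the minimal pairs are $p=(a,b)$, $q=(c,a)$ and $r=(b,c)$.
No two share a first entry or a second entry.
Apart from loops, the arrows are $r\to q\to p$, with $r\into q\onto p$.
In the five-element lattice with three atoms, the minimal pairs are the six ordered pairs of distinct atoms.
They satisfy (S) and (B) but not (O).
\end{eg}

\section{The infinite case}\label{inf sec}

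Theorem~\ref{families} has no finiteness hypothesis, so it remains only to compare definitions.

\begin{proof}[Proof of Theorem~\ref{infinite}]
By Theorem~\ref{families}, it suffices to show that a complete lattice $L$ has a two-acyclic separating family if and only if it is a well separated $\kappa$-lattice.
If $L$ has such a family, then it is a $\kappa$-lattice by Proposition~\ref{kappa} and \eqref{gen}, and it is well separated by \eqref{sep}.

Conversely, let $L$ be a well separated $\kappa$-lattice and consider the family $(j,\kappa(j))_{j\in\Ji L}$.
Condition (S) holds because $L$ is well separated and $j\not\le\kappa(j)$ for all $j$.
Condition (O) holds because $\kappa$ is injective.
If (B) failed, there would be $i<j$ in $\Ji L$ with $\kappa(j)\le\kappa(i)$.
This would give $i\le j_*\le\kappa(j)\le\kappa(i)$, which is impossible.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{finite} uses finiteness once in each direction, to choose a minimal element.
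Both directions fail for general complete lattices, by the examples in \cite[Section~3.3]{RST}.
\end{remark}

\section{Relation to other representations of lattices}\label{related sec}

\subsection{General finite lattices}
The first paragraph of the proof of Proposition~\ref{to} is the standard argument that recovers a lattice from a join-dense and a meet-dense subset.
See Markowsky \cite{Markowsky}, Ganter and Wille \cite{GW}, and the history in \cite[Section~7.3]{RST}.

The minimal pairs of Section~\ref{finite sec} have several names.
They are the finite case of Urquhart's maximal disjoint filter--ideal pairs \cite{Urquhart}, the double arrows of formal concept analysis \cite{GW}, and the subcritical pairs that Reading relates to shards in \cite{Reading}.
On these pairs, the relations $\onto$ and $\into$ are Urquhart's two quasi-orders, up to direction, and $\to$ is Plo\v{s}\v{c}ica's relation \cite{Ploscica}.

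\subsection{Dual digraphs}
The work closest to ours is the theory of TiRS digraphs.
Craig, Gouveia and Haviar \cite{CGH} match finite lattices with finite TiRS digraphs, by way of TiRS frames.
Their axiom (Ti) is the forward implication of \eqref{mult}, and their other two axioms play the role of the brick condition.
In \cite{CGH2} they study a lattice-theoretic counterpart of (Ti), stated in terms of completely irreducible elements.

Craig, Haviar and S\~ao Jo\~ao \cite{CHS} show, using \cite[Theorem~3-1.4]{AN}, that a finite lattice is semidistributive exactly when no two maximal disjoint filter--ideal pairs share a filter or an ideal.
They extend the sufficiency of this condition to infinite lattices in \cite{CHS2}.
In substance, this criterion is Theorem~\ref{finite}; a version for double arrows appears in \cite{GW}.
We claim no novelty for the criterion, and have proved it directly above.

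\subsection{The original proof}
Axiom \eqref{sep} is the well separation property of \cite{RST}, with arbitrary pairs in place of the pairs $(j,\kappa(j))$.
The factoring step in Proposition~\ref{from} is the argument of \cite[Lemma~2.24]{RST}, and the verification of (B) in Section~\ref{inf sec} is that of \cite[Proposition~2.12]{RST}.
The choice of $a$ in the second half of the proof of Theorem~\ref{finite} comes from the usual proof that the existence of $\kappa$ implies meet semidistributivity; see \cite[Theorem~2.56]{FJN} and \cite[Theorem~2.28]{RST}.

What we have changed is the role of separation.
In \cite{RST} it is a property of $\kappa$, established after the irreducible elements and $\kappa$ have been found.
Here it is the starting point, and Propositions~\ref{to} and~\ref{from} show that it is equivalent to the axioms of a factorization system.
The irreducible elements and $\kappa$ can then be determined once, in Proposition~\ref{kappa}, for both directions of the theorem and for finite and infinite lattices alike.

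\begin{thebibliography}{99}

\bibitem{AN}
K.~Adaricheva and J.~B. Nation, \emph{Classes of semidistributive lattices}, in Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016.

\bibitem{Rings}
G.~Birkhoff, \emph{Rings of sets}, Duke Math. J. \textbf{3} (1937), 443--454.

\bibitem{Birkhoff}
G.~Birkhoff, \emph{Lattice Theory}, 3rd ed., American Mathematical Society, 1967.

\bibitem{CGH}
A.~P.~K. Craig, M.~J. Gouveia and M.~Haviar, \emph{TiRS graphs and TiRS frames: a new setting for duals of canonical extensions}, Algebra Universalis \textbf{74} (2015), 123--138.

\bibitem{CGH2}
A.~P.~K. Craig, M.~J. Gouveia and M.~Haviar, \emph{Canonical extensions of lattices are more than perfect}, arXiv:2001.04182.

\bibitem{CHS}
A.~Craig, M.~Haviar and J.~S\~ao Jo\~ao, \emph{Dual digraphs of finite semidistributive lattices}, Cubo \textbf{24} (2022), 369--392.

\bibitem{CHS2}
A.~Craig, M.~Haviar and J.~S\~ao Jo\~ao, \emph{Dual spaces of lattices and semidistributive lattices}, arXiv:2509.04417.

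\bibitem{FJN}
R.~Freese, J.~Je\v{z}ek and J.~B. Nation, \emph{Free Lattices}, American Mathematical Society, 1995.

\bibitem{GW}
B.~Ganter and R.~Wille, \emph{Formal Concept Analysis: Mathematical Foundations}, Springer, 1999.

\bibitem{Markowsky}
G.~Markowsky, \emph{The factorization and representation of lattices}, Trans. Amer. Math. Soc. \textbf{203} (1975), 185--200.

\bibitem{Ploscica}
M.~Plo\v{s}\v{c}ica, \emph{A natural representation of bounded lattices}, Tatra Mt. Math. Publ. \textbf{5} (1995), 75--88.

\bibitem{Reading}
N.~Reading, \emph{The order dimension of the poset of regions in a hyperplane arrangement}, J. Combin. Theory Ser. A \textbf{104} (2003), 265--285.

\bibitem{RST}
N.~Reading, D.~E Speyer and H.~Thomas, \emph{The fundamental theorem of finite semidistributive lattices}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~59; arXiv:1907.08050.

\bibitem{Urquhart}
A.~Urquhart, \emph{A topological representation theory for lattices}, Algebra Universalis \textbf{8} (1978), 45--58.

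\end{thebibliography}

\end{document}
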